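\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\pr}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bL}{\mathbf L}
\newcommand{\sm}{\mathsf m}

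\title{Divisorial stability of arbitrary finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour of divisorial stability under a finite crepant morphism of normal polarised pairs. The morphism need not be Galois, and no equivariance is imposed. The cover is divisorially semistable exactly when the base is. It is divisorially stable exactly when the base is and the cover has no nontrivial $\Gm$-action.

In particular, divisorial semistability can be tested equivariantly under any finite group.
\end{abstract}

\maketitle

\section{Introduction}

Finite covers are one of the main sources of K-stable Fano varieties. Their use rests on two facts: K-semistability of a log Fano pair is unchanged by a finite crepant morphism, and it may be tested equivariantly \cite{Der,LZ,Zhu}. The known proofs use tools special to the Fano case, such as K\"ahler--Einstein metrics and the valuative criterion involving a single divisor.

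For a general polarisation, Boucksom--Jonsson \cite{BJII} replace a single divisor by a probability measure $\mu$ supported on finitely many divisorial valuations. They attach to $\mu$ an invariant $\beta(\mu)$ and a norm $\|\mu\|$, and define the threshold $\sigma=\inf\beta(\mu)/\|\mu\|$. \emph{Divisorial stability} means $\sigma>0$, and \emph{divisorial semistability} means $\sigma\geq0$. For polarised manifolds, divisorial stability produces constant scalar curvature K\"ahler metrics by work of Li \cite{Li}, and is equivalent to uniform K-stability by work of Trusiani \cite{Tru}.

Dervan--Papazachariou \cite[Theorem 1.1]{DP} proved that the base of a \emph{Galois} cover with group $G$ is divisorially stable if and only if the cover is \emph{$G$-equivariantly} divisorially stable, and likewise for semistability. They also expressed the expectation that equivariance can be removed. We remove both equivariance and the Galois hypothesis.

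We work over an algebraically closed field of characteristic zero. A \emph{pair} $(X,\Delta_X)$ is a normal projective variety of positive dimension with an effective $\Q$-divisor such that $K_X+\Delta_X$ is $\Q$-Cartier. A \emph{finite cover} $\pi:((Y,\Delta_Y);L_Y)\to((X,\Delta_X);L_X)$ of polarised pairs is a finite surjective morphism with $L_Y=\pi^*L_X$ and
$$K_Y+\Delta_Y=\pi^*(K_X+\Delta_X),$$
meaning that $\pi^*\Delta_X-\Delta_Y$ is the ramification divisor. We write $\sigma_Y,\sigma_X$ for the two thresholds.

\begin{theorem}\label{main}
Let $\pi:((Y,\Delta_Y);L_Y)\to((X,\Delta_X);L_X)$ be any finite cover.
\begin{enumerate}[(i)]
\item We have $\min(\sigma_Y,0)=\min(\sigma_X,0)$. In particular, $((Y,\Delta_Y);L_Y)$ is divisorially semistable if and only if $((X,\Delta_X);L_X)$ is.
\item $((Y,\Delta_Y);L_Y)$ is divisorially stable if and only if $((X,\Delta_X);L_X)$ is divisorially stable and $(Y,\Delta_Y)$ has no nontrivial $\Gm$-action.
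\end{enumerate}
\end{theorem}

There is no hypothesis on the singularities. Combined with \cite{DP}, this gives the following.

\begin{corollary}\label{equivariant}
Let $G$ be a finite group of automorphisms of a polarised pair $((Y,\Delta_Y);L_Y)$. The pair is divisorially semistable if and only if it is $G$-equivariantly divisorially semistable. It is divisorially stable if and only if it is $G$-equivariantly divisorially stable and has no nontrivial $\Gm$-action.
\end{corollary}

The examples in Section \ref{sec:examples} show that neither the condition on $\Gm$-actions nor effectivity of $\Delta_Y$ can be dropped. They also show that Theorem \ref{main} does not reduce to the Galois case, as the Galois closure may have non-effective boundary. We do not treat polystability.

The proof replaces the derivative in the definition of $\beta$ by a finite difference. The resulting \emph{coupled invariants} govern a functional which is convex along geodesics and whose minimisers solve a system of complex Monge--Amp\`ere equations. Solutions pull back under any finite cover, and this gives (i). Part (ii) is harder, since strict inequalities for the finite differences could degenerate in the limit. We prevent this by applying the argument for (i) to a system with two polarisations, which shows that on $Y$ the invariant $2\beta$ dominates one \emph{fixed} finite difference. A second domination inequality handles log canonical singularities.

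For log Fano pairs, the semistability statement is due to Liu--Zhu \cite[Theorem 1.2]{LZ}, who also pull back solutions of an equation; Z.~Liu \cite{Liu} has recently proved a local version. For general polarisations, Tian--Zhang \cite[Theorem 5.1]{TZ} show that K-semistability of a \emph{manifold} can be tested equivariantly under a \emph{connected} reductive group, and Arezzo--Della Vedova--Shi \cite{ADS} construct constant scalar curvature metrics on smooth Galois covers.

Several of our tools adapt known ideas. The approximation of the Mabuchi functional through Aubin--Yau equations appears in Chen--Li--P\u aun \cite{CLP} and Darvas--Zhang \cite{DZ25,DZ26}. Our system is a mixed-sign variant of that of Hultgren--Witt Nystr\"om \cite{HWN}. The passage from stability to coercivity follows Berman--Boucksom--Jonsson \cite{BBJ}, and the uniqueness statement is modelled on Berndtsson's \cite{Bern}.

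\section{Divisorial stability of polarised varieties}

We fix an $n$-dimensional pair $(X,\Delta)$, set $K=K_X+\Delta$, and write $A$ for its log discrepancy function. Line bundles are $\Q$-line bundles, and their pullbacks keep the same name.

\subsection{Divisorial measures}

As in \cite{BJII}, a divisorial valuation is $v=c\ord_F$, with $F$ a prime divisor over $X$ and $c\in\Q_{\geq0}$; the case $c=0$ is the trivial valuation. (Allowing real $c$, as in \cite{DP}, does not change $\sigma$, by continuity.) A \emph{divisorial measure} is a finite convex combination $\mu=\sum a_j\delta_{v_j}$, and its entropy is $\Ent(\mu)=\sum a_jA(v_j)$.

Let $L$ be semiample and big. The set $\cH(L)$ of \emph{Fubini--Study functions} consists of the functions
\begin{equation}\label{FS}
\varphi(v)=m^{-1}\max_k\{\lambda_k-v(s_k)\},
\end{equation}
where $\lambda_k\in\mathbb Z$ and the nonzero sections $s_k\in H^0(X,mL)$ have no common zero. The supremum of $\varphi$ is its value at the trivial valuation. We write $E^{\NA}$ for the Monge--Amp\`ere energy, and set $J^{\NA}(\varphi)=\sup\varphi-E^{\NA}(\varphi)$. The \emph{norm} of $\mu$ is
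\begin{equation}\label{norm}
\|\mu\|_L=\sup_{\varphi\in\cH(L)}\Big\{E^{\NA}(\varphi)-\int\varphi\,d\mu\Big\}.
\end{equation}
For $L$ ample we set
$$\beta(\mu)=\Ent(\mu)+\nabla_K\|\mu\|_L,\qquad \sigma=\inf_{\|\mu\|_L>0}\frac{\beta(\mu)}{\|\mu\|_L},$$
where $\nabla_H\|\mu\|_L=\frac{d}{dt}\big|_{t=0}\|\mu\|_{L+tH}$. We use the following results of Boucksom--Jonsson.

\smallskip
(N1) \cite[Section 9]{BJ22} We have $\|\mu\|_{bL}=b\|\mu\|_L$, and the norms of two ample classes are comparable, uniformly in $\mu$. Along a maximising sequence in \eqref{norm}, every limit point of $J^{\NA}$ lies between $n^{-1}\|\mu\|_L$ and $n\|\mu\|_L$. (The Monge--Amp\`ere measures of such a sequence converge strongly to $\mu$, and their norms lie between $n^{-1}J^{\NA}$ and $nJ^{\NA}$.)

\smallskip
(N2) \cite{BJI} Given $v_j=c_j\ord_{F_j}$ and $\xi_j\in\R$, filter $H^0(X,mL)$ by the subspaces $\{s:v_j(s)+m\xi_j\geq m\lambda\text{ for all }j\}$. As $m\to\infty$, the mean of the jumping values $\lambda$ converges to
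\begin{align*}
S_L(\xi)&=\min\xi+\frac1{\vol L}\int_{\min\xi}^\infty\vol(L-D_\lambda)\,d\lambda\\
&=\sup\{E^{\NA}(\varphi):\varphi\in\cH(L),\ \varphi(v_j)\leq\xi_j\text{ for all }j\}.
\end{align*}
Here $D_\lambda$ is the smallest effective divisor, on a smooth model containing the $F_j$, with $c_j\ord_{F_j}D_\lambda\geq\lambda-\xi_j$ for all $j$. The integrand is zero if there is no such divisor.

\smallskip
(N3) \cite[Theorems 2.12, 2.15]{BJII} For $L$ ample and any $H$, there are $C,\alpha>0$ such that, for all $\mu$ and all small $t>0$,
$$\big|\nabla_H\|\mu\|_{L+tH}-\nabla_H\|\mu\|_L\big|\leq Ct^\alpha\|\mu\|_L.$$

By (N2),
\begin{equation}\label{legendre}
\|\mu\|_L=\sup_\xi\Big\{S_L(\xi)-\sum a_j\xi_j\Big\}.
\end{equation}
The function $S_L$ is concave, increasing and commutes with adding constants. Its supergradients are therefore probability vectors, so \emph{every $\xi$ attains the supremum in \eqref{legendre} for some $\mu$ supported on the $v_j$}.

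In \eqref{legendre} we may assume $\min\xi=0$. We may then also assume that $\xi$ is bounded by the largest pseudoeffective threshold of the $v_j$, since truncating $\xi$ there does not change $S_L(\xi)$. Continuity of the volume now shows that \emph{for fixed $\mu$, the norm $\|\mu\|_L$ is continuous in $L$}, among semiample and big classes on any fixed birational model.

\subsection{Coupled invariants}

\begin{definition}
A \emph{coupled datum} $\bL=(N;L_1,\dots,L_r)$ consists of a semiample line bundle $N$, possibly trivial, and semiample and big line bundles $L_1,\dots,L_r$, such that
$$L_0=K+N+L_1+\dots+L_r$$
is ample. We set
$$\|\mu\|_{\bL}=\sum_{i=1}^r\|\mu\|_{L_i},\qquad \beta_{\bL}(\mu)=\Ent(\mu)+\|\mu\|_{L_0}-\|\mu\|_{\bL}.$$
\end{definition}

\begin{lemma}\label{approx}
Let $L$ be ample. Fix rational $\eta\geq0$ and $a>0$, with $L'=K+aL$ ample. As $b\to\infty$, uniformly in $\mu$,
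\begin{enumerate}[(i)]
\item $\beta_{(\eta L;bL)}(\mu)=\beta(\mu)+\eta\|\mu\|_L+o(1)\|\mu\|_L$;
\item $\beta_{(0;bL,L')}(\mu)=2\beta(\mu)-\beta_{(0;aL)}(\mu)+o(1)\|\mu\|_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity and (N3),
$$\|\mu\|_{bL+H}-\|\mu\|_{bL}=\nabla_H\|\mu\|_L+o(1)\|\mu\|_L.$$
Take $H=K+\eta L$ for (i) and $H=2K+aL$ for (ii), and use $\nabla_L\|\mu\|_L=\|\mu\|_L$.
\end{proof}

\subsection{Two reductions}

The next lemma is essentially contained in \cite{DP}.

\begin{lemma}\label{easy}
For any finite cover, $\sigma_Y\leq\sigma_X$.
\end{lemma}

\begin{proof}
Let $\tilde Y\to Y\to X$ be the Galois closure, with group $G$. Given $\mu$ on $X$, share each atom equally among its extensions to $\tilde Y$. This defines a $G$-invariant divisorial measure $\tilde\mu$, whose pushforward to $Y$ we call $\mu'$. By \cite[Proof of Proposition 5.20]{KM}, $\Ent(\mu')=\Ent(\mu)$.

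Pulling back Fubini--Study functions preserves energy, so $\|\mu\|_L\leq\|\mu'\|_L\leq\|\tilde\mu\|_L$ for every ample $L$ on $X$. By concavity of $E^{\NA}$, the last norm is computed by $G$-invariant Fubini--Study functions, and these descend to $X$ \cite[Section 3]{DP}. So the three norms agree for all $L$, and $\beta(\mu')=\beta(\mu)$.
\end{proof}

\begin{lemma}\label{field}
The threshold $\sigma$ is unchanged by an extension $\Bbbk\subset\Bbbk'$ of algebraically closed fields.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}(i), it suffices to prove this for the infimum of $\beta_{(0;bL)}/\|\cdot\|_L$. A divisorial measure over $\Bbbk$ gives one over $\Bbbk'$ with the same invariants.

Conversely, given a measure over $\Bbbk'$, spread out a smooth model containing its divisors $F_j$ over a $\Bbbk$-variety. A general closed fibre gives a measure over $\Bbbk$ with the same entropy. For $\varepsilon>0$, the volume of a fixed $\Q$-divisor is within $\varepsilon$ of its generic value on a dense open set of fibres \cite{Jia}. The function $x\mapsto\vol(L-\sum x_jF_j)$, $x_j\geq0$, is monotone and has uniformly bounded support. Using a fine finite grid, it is therefore uniformly close to the generic one on a dense open set of fibres. The same holds for $K+bL$. By (N2) and \eqref{legendre}, the relevant norms are then as close as we wish.
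\end{proof}

\section{The coupled functional}\label{sec:analytic}

In this section the field is $\C$, the pair $(X,\Delta)$ is klt, and $\bL$ is a coupled datum.

\subsection{Definition}

Take a log resolution $\rho:Z\to X$, with $K_Z+D=\rho^*K$, and a volume form $dV$ on $Z$. Fix smooth semipositive metrics on $N,L_0,\dots,L_r$, with curvature forms $\omega_N,\omega_0,\dots,\omega_r$. They induce a metric on $K$, hence an adapted measure $\nu=f\,dV$ with $f$ comparable to $|s_D|^{-2}$. The klt condition gives $f\in L^p$ for some $p>1$. We normalise $dd^c$ by $dd^c\log|z|^2=\delta_0$.

We use standard pluripotential theory on $Z$ \cite{EGZ,BBGZ,BBEGZ}. Write $\cE^1_i$ for the finite energy $\omega_i$-psh functions, $\MA_i$ for the Monge--Amp\`ere operator normalised to have mass one, and $E_i$ for its primitive. Functions in $\cE^1_i$ have zero Lelong numbers. The sets $\{\sup\phi=0,\ E_i(\phi)\geq-C\}$ are $L^1$-compact. On them $E_i$ is upper semicontinuous, and $\phi\mapsto e^{-\phi}$ is continuous into each $L^p(\nu)$. If $\phi\in\cE^1_i$ and $\MA_i(\phi)$ has $L^p$ density for some $p>1$, then $\phi$ is bounded.

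A family $(\phi_t)$ is an \emph{$\omega$-psh path} if $(x,\tau)\mapsto\phi_{-\log|\tau|^2}(x)$ is $\omega$-psh. The energy is convex along psh paths, and affine precisely along geodesics. A geodesic with bounded endpoints is uniformly Lipschitz in $t$.

Let $w$ be a function, bounded above, with $e^{-w}\in L^p(\nu)$ for all $p$. There is a unique bounded $\omega_0$-psh function $u_w$ with
\begin{equation}\label{AY}
\MA_0(u_w)=e^{u_w-w}\nu=:\sm_w.
\end{equation}
By the comparison principle, $u_w$ is increasing in $w$; it also commutes with adding constants. Concavity of $E_0$ and Jensen's inequality give
\begin{equation}\label{defA}
\cA(w):=E_0(u_w)=\sup_{u\in\cE_0^1}\Big\{E_0(u)-\log\int e^{u-w}d\nu\Big\},
\end{equation}
with the supremum attained only at $u_w$ up to a constant. They also give
\begin{equation}\label{twosided}
-\log\int e^{w-w'}d\sm_w\leq\cA(w')-\cA(w)\leq\int(w'-w)\,d\sm_w.
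\end{equation}
In particular, when $\|w'-w\|_\infty\leq1$,
\begin{equation}\label{taylor}
\Big|\cA(w')-\cA(w)-\int(w'-w)\,d\sm_w\Big|\leq\|w'-w\|_\infty^2.
\end{equation}

For $\phi=(\phi_1,\dots,\phi_r)\in\prod_{i\geq1}\cE^1_i$ we define
$$\cF(\phi)=\cA\Big(\sum_{i\geq1}\phi_i\Big)-\sum_{i\geq1}E_i(\phi_i),\qquad J(\phi)=\sum_{i\geq1}\big(\sup\phi_i-E_i(\phi_i)\big).$$
Both are unchanged by adding constants to the $\phi_i$. By \eqref{twosided}, $\cA$ is continuous along decreasing sequences in its domain, and $\cA(\sum\phi_i)$ is $L^1$-continuous on sets where $J$ is bounded. We say $\cF$ is \emph{coercive with slope $\kappa>0$} if $\cF\geq\kappa J-C$ for some $C$. It suffices to check this on bounded $\phi$.

\subsection{Convexity}

The next result is a version of the plurisubharmonic variation of K\"ahler--Einstein metrics \cite{Sch,Pau}. We prove it in the generality we need by the iteration method of Tsuji and Berman \cite{Tsu,Berm}; compare also \cite[Section 7]{BBGZ}.

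\begin{proposition}\label{variation}
If $(w_t)$ is a locally bounded $(\omega_N+\sum_{i\geq1}\omega_i)$-psh path, then $(u_{w_t})$ is an $\omega_0$-psh path. Hence $\cA(w_t)$ is convex, and $\cF$ is convex along tuples of bounded geodesics.
\end{proposition}

\begin{proof}
Take $m$ sufficiently divisible, and let $d=\dim H^0(X,mL_0)$. For bounded $w$ and bounded $\omega_0$-psh $u$, choose an orthonormal basis $(s_k)$ for the Hermitian norm $\int|s|^2e^{-(m-1)u-w}d\nu$, and set
$$T_w(u)=\frac1m\log\Big(\frac1d\sum_k|s_k|^2\Big).$$
This is increasing in $u$ and $w$, and $T_w(u+c)=T_w(u)+(1-\frac1m)c$. Thus $T_w$ is a contraction for the sup norm. Its fixed point $u_{m,w}$ satisfies
$$\int e^{u_{m,w}-w}d\nu=1,\qquad\|u_{m,w}-u_{m,w'}\|_\infty\leq\|w-w'\|_\infty.$$

We first show that $(u_{m,w_t})$ is a psh path. Since $\Delta$ is effective, $R=\lceil-D\rceil$ is an effective exceptional divisor. Write $mL_0+R=K_Z+M$, so that $H^0(Z,K_Z+M)=H^0(X,mL_0)$ and
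$$M=(D+R)+N+\sum_{i\geq1}L_i+(m-1)L_0.$$
The divisor $D+R$ has coefficients in $[0,1)$. Together with $w_t$ and a locally bounded $\omega_0$-psh path $u_t$, it defines a semipositive singular metric on $M$ over the product of $Z$ and an annulus. The fibrewise $L^2$ norms of this metric are those above. By Berndtsson--P\u aun \cite[Theorem 0.1]{BP}, the logarithm of the relative Bergman kernel is psh. So $T_{w_t}(u_t)$ is a psh path away from $R$, hence everywhere, being locally bounded. Iterating from $u_t=0$ proves the claim.

Since $w_t$ is locally Lipschitz in $t$, it remains to show that $u_m:=u_{m,w}\to u_w$ in $L^1$ for each bounded $w$. The normalisation bounds $\sup u_m$. Pass to a subsequence with limit $u$; then $\int e^{u-w}d\nu=1$.

For continuous $g$, let $B(g)=\{s:|s|^2\leq e^{mg}\}$, and let $P(g)$ be the $\omega_0$-psh envelope of $g$. By Berman--Boucksom \cite[Theorem A]{BB},
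\begin{equation}\label{BB}
\frac1{md}\log\frac{\vol B(g)}{\vol B(h)}\longrightarrow E_0(P(g))-E_0(P(h)).
\end{equation}
Let $B_m$ be the unit ball of the Hermitian norm defining $T_w(u_m)$. If $h>u$ is continuous, Hartogs' lemma gives $B_m\subset\sqrt d\,B(h)$ for large $m$.

Now let $g$ be continuous with $\int e^{g-w}d\nu=1$, and choose a Hermitian ball with $B'\subset B(g)\subset\sqrt d\,B'$. Take $(s_k)$ orthonormal for $B_m$ such that $(e^{m\lambda_k/2}s_k)$ is orthonormal for $B'$. The functions $p_k=d^{-1}|s_k|^2e^{-mu_m}$ sum to one, so
$$g\geq u_m+\frac1m\log\sum_kp_ke^{m\lambda_k}\geq u_m+\sum_kp_k\lambda_k.$$
Integrate against the probability measure $e^{u_m-w}\nu$, for which each $p_k$ has integral $1/d$. Jensen's inequality gives $\sum\lambda_k\leq0$, that is, $\vol B'\leq\vol B_m$. Hence $\vol B(g)\leq d^{2d}\vol B(h)$, and \eqref{BB} gives $E_0(P(g))\leq E_0(P(h))$.

Letting $h$ decrease to $u$, we obtain
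$$E_0(u)\geq E_0(P(g))-\log\int e^{g-w}d\nu$$
for every continuous $g$. Letting $g$ decrease to $u_w$ shows that $u$ attains the supremum in \eqref{defA}. So $u=u_w$.
\end{proof}

\subsection{Stability and coercivity}

Let $(\phi_t)_{t>0}$ be a psh path with $\phi_t\leq Ct+C$, and let $\Phi$ be the corresponding function of $(x,\tau)$. A divisorial valuation $v$ has a Gauss extension $\hat v=b^{-1}\ord_E$ to $Z\times\C$. It is $\C^*$-invariant, with $\hat v(\tau)=1$ and log discrepancy $A_Z(v)+1$. Following \cite{BBJ}, we set $\phi^{\NA}(v)=-\hat v(\Phi)$, where $\hat v(\Phi)$ is $b^{-1}$ times the generic Lelong number along $E$.

A function $\varphi$ as in \eqref{FS} has a \emph{Fubini--Study ray} $\phi_t=m^{-1}\log\sum e^{t\lambda_k}|s_k|^2$. It satisfies $\phi^{\NA}=\varphi$, $\sup\phi_t/t\to\sup\varphi$ and $E(\phi_t)/t\to E^{\NA}(\varphi)$ \cite{BHJ}.

\begin{lemma}\label{slopeE}
Let $0\leq i\leq r$, and let $(\phi_t)$ be a psh path in $\cE^1_i$ with $\phi_t\leq Ct+C$. For every divisorial measure $\mu$,
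$$\limsup_{t\to\infty}\frac{E_i(\phi_t)}t\leq\|\mu\|_{L_i}+\int\phi^{\NA}d\mu.$$
\end{lemma}

\begin{proof}
We may assume $\phi_t\leq0$. We may also replace $\phi_t$ by $\max(\phi_t,-C't)$, since for large $C'$ this does not change $\phi^{\NA}$ on the support of $\mu$.

Let $H$ be ample on $Z$. For the ample class $L_i+\varepsilon H$, the slope of the energy is at most $E^{\NA}(\phi^{\NA})$ by \cite[Theorem 6.4]{BBJ}, which gives the inequality for that class. As $|\phi_t|\leq C't$, the energies for $L_i$ and $L_i+\varepsilon H$ differ by $O(\varepsilon t)$. Now let $\varepsilon\to0$, using continuity of the norm.
\end{proof}

\begin{lemma}\label{slopeA}
Let $w_t=\sum_{i\geq1}\phi_{i,t}$, where $(\phi_{i,t})_{t>0}$ is a psh path in $\cE^1_i$, and set $\Lambda=\limsup\cA(w_t)/t$.
\begin{enumerate}[(i)]
\item If the $\phi_{i,t}$ are Fubini--Study rays, then for every divisorial measure $\mu$,
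$$\Lambda\leq\Ent(\mu)+\|\mu\|_{L_0}+\int w^{\NA}d\mu.$$
\item If $\phi_{i,t}\leq0$, then for every $\eta>0$ there is a divisorial measure $\mu$ with
$$\Lambda\geq(1-\eta)\Ent(\mu)+\|\mu\|_{L_0}+\int w^{\NA}d\mu-\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Capital letters denote the corresponding functions of $(x,\tau)$. Note that $A=A_Z-v(D)$.

(i) By Proposition \ref{variation}, $u_t=u_{w_t}$ is a psh path, and $|u_t|\leq Ct+C$. By Lemma \ref{slopeE}, it suffices to show $u^{\NA}\leq w^{\NA}+A$.

As $\int e^{u_t-w_t}d\nu=1$, the function $e^{U-W}|\tau|^{2\varepsilon-2}f$ is integrable near $\tau=0$ for all $\varepsilon>0$. Work at a general point of the divisor $E=\{z=0\}$ with $\hat v=b^{-1}\ord_E$. There we deduce that
$$e^{U'}|z|^{2b(w^{\NA}(v)-u^{\NA}(v)+A(v)+\varepsilon)-2}$$
is integrable, where $U'$ is quasi-psh with zero Lelong number at the point. All powers of $e^{-U'}$ are locally integrable by Skoda's theorem. H\"older's inequality then gives $w^{\NA}(v)-u^{\NA}(v)+A(v)+\varepsilon\geq0$.

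(ii) Fix a large integer $p$, and let $q=p/(p-1)$. The multiplier ideal $\mathfrak a=\mathcal J(pW)$ is $S^1$-invariant. It is cosupported on $\tau=0$, because the $w_t$ have zero Lelong numbers. So it is a flag ideal on $Z\times\C$ \cite[Section 5]{BBJ}. Let $W_p$ have the singularities of $p^{-1}\log|\mathfrak a|^2$. Then $e^{W_p-W}\in L^p$ near $\tau=0$ by definition, and $W\leq W_p+O(1)$ by the Ohsawa--Takegoshi theorem \cite{Dem}.

Take an equivariant log resolution of $\mathfrak a$ and $D\times\C+Z\times\{0\}$ which is an isomorphism over $\C^*$. The components of its central fibre define divisorial valuations $v_j$ on $Z$. Since the pair is klt, $A_Z\leq C_0A$ for some constant $C_0$. Set
$$\xi_j=w^{\NA}(v_j)+(1-C_0/p)A(v_j)-2/p.$$
Let $(u_t)$ be the ray of any $\varphi\in\cH(L_0)$ with $\varphi(v_j)\leq\xi_j$ for all $j$. Then
$$\varphi(v_j)<-\hat v_j(W_p)+A(v_j)-\frac{A_Z(v_j)+1}p.$$
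On the resolution, this is the condition along the vertical components for $e^{U-W_p}|\tau|^{-2}f$ to lie in $L^q$. The condition along the horizontal components holds for large $p$.

By H\"older's inequality, $e^{U-W}|\tau|^{-2}f$ is integrable near $\tau=0$, that is,
$$\int_1^\infty\int e^{u_t-w_t}d\nu\,dt<\infty.$$
So $\cA(w_t)\geq E_0(u_t)$ along a sequence $t\to\infty$, and $\Lambda\geq E^{\NA}(\varphi)$. By (N2), $\Lambda\geq S_{L_0}(\xi)$. Finally $S_{L_0}(\xi)=\|\mu\|_{L_0}+\sum a_j\xi_j$ for some $\mu=\sum a_j\delta_{v_j}$, and we take $p$ large.
\end{proof}

\begin{proposition}\label{YTD}
\begin{enumerate}[(i)]
\item If $\cF\geq\kappa J-C$ with $\kappa\geq0$, then $\beta_{\bL}\geq\frac\kappa n\|\cdot\|_{\bL}$.
\item If $\beta_{\bL}\geq\gamma\|\cdot\|_{\bL}$ with $\gamma>0$, then $\cF$ is coercive with any slope $\kappa<1-(1+\gamma)^{-1/n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
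(i) Take slopes along the rays of $\varphi_i\in\cH(L_i)$. Lemma \ref{slopeA}(i) gives
$$\kappa\sum_{i\geq1}J^{\NA}(\varphi_i)\leq\Ent(\mu)+\|\mu\|_{L_0}-\sum_{i\geq1}\Big(E^{\NA}(\varphi_i)-\int\varphi_i\,d\mu\Big).$$
Let each $\varphi_i$ run through a maximising sequence for $\mu$, and use (N1).

(ii) Suppose $\cF$ is not coercive with slope $\kappa$. There are then bounded $\phi^j$ with $\sup\phi^j_i=0$ and $\cF(\phi^j)\leq\kappa T_j-j$, where $T_j=J(\phi^j)$. Since $\cF$ is bounded below where $J$ is bounded, $T_j\to\infty$.

Let $(\phi^j_{i,t})_{0\leq t\leq T_j}$ be the geodesic from $0$ to $\phi_i^j$. Then $\phi^j_i\leq\phi^j_{i,t}\leq0$, so $\sup\phi^j_{i,t}=0$. Also $\sum E_i(\phi^j_{i,t})=-t$, and convexity gives $\cF(\phi^j_t)\leq\kappa t+C$. A subsequence converges in $L^1_{\mathrm{loc}}$ to psh paths $(\phi_{i,t})_{t>0}$ with $\sup\phi_{i,t}=0$. With $w_t=\sum\phi_{i,t}$, semicontinuity gives
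$$\sum_{i\geq1}E_i(\phi_{i,t})\geq-t-C,\qquad\cA(w_t)\leq-(1-\kappa)t+C.$$
These hold at first for almost all $t$, and then for all $t\geq1$ because the paths are decreasing. Let $e_i$ be the slope of $E_i(\phi_{i,t})$, so that $\sum e_i\geq-1$.

Fix a small $\eta>0$, take $\mu$ from Lemma \ref{slopeA}(ii), and define $s<1$ by $s^{-1}=(1-\eta)(1+\gamma)$. Ding's inequality gives $E_i(s\phi_{i,t})\geq s^{1+1/n}E_i(\phi_{i,t})-C$. So Lemma \ref{slopeE}, applied to $s\phi_{i,t}$, gives
$$s^{1/n}e_i\leq s^{-1}\|\mu\|_{L_i}+\int\phi_i^{\NA}d\mu.$$
The hypothesis implies $s^{-1}\|\mu\|_{\bL}\leq(1-\eta)\Ent(\mu)+\|\mu\|_{L_0}$. Summing over $i$, we obtain $-s^{1/n}\leq-(1-\kappa)+\eta$. Letting $\eta\to0$ gives $\kappa\geq1-(1+\gamma)^{-1/n}$.
\end{proof}

\subsection{Minimisers}

We will need linear combinations of such functionals. Let $\cA_k$ be finitely many functionals as in \eqref{defA}, attached to different klt boundaries on $X$ but to the same $N,L_1,\dots,L_r$. For real $c_k$ with $\sum c_k=1$, set $\cB=\sum c_k\cA_k$, and let $\sm_{\cB,w}$ be the same combination of the measures in \eqref{AY}. Define $\cF_{\cB}$ by replacing $\cA$ with $\cB$.

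We call $\cB$ \emph{admissible} if it is increasing on bounded functions and convex along the paths of Proposition \ref{variation}. In particular $\cA$ is admissible.

\begin{lemma}\label{EL}
Let $\cB$ be admissible. If $\cF_{\cB}$ is coercive, it has a minimiser. Moreover, $\phi$ is a minimiser if and only if it is bounded and
\begin{equation}\label{system}
\MA_1(\phi_1)=\dots=\MA_r(\phi_r)=\sm_{\cB,w},\qquad w=\textstyle\sum_{i\geq1}\phi_i.
\end{equation}
\end{lemma}

\begin{proof}
Existence follows from compactness and lower semicontinuity.

Let $\phi$ be a minimiser, and let $g$ be continuous. By truncation, $\cB$ is increasing on its whole domain. Comparing $\phi_i$ with the envelope $P(\phi_i+sg)$ thus shows that
$$s\mapsto\cB(w+sg)-E_i(P(\phi_i+sg))$$
is minimal at $s=0$. Its derivative there is $\int g\,d(\sm_{\cB,w}-\MA_i(\phi_i))$, by \eqref{taylor} and the differentiability of $E_i\circ P$ \cite{BB,BBGZ}. This proves \eqref{system}. As $\sm_{\cB,w}$ has $L^p$ density for some $p>1$, $\phi$ is bounded.

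Conversely, let $\phi$ be a bounded solution, and join it to a bounded $\phi'$ by geodesics $(\phi_t)_{0\leq t\leq1}$. Then $|\phi_{i,t}-\phi_i|\leq Ct$. By \eqref{taylor} and concavity of $E_i$, for small $t$,
$$\cF_{\cB}(\phi_t)-\cF_{\cB}(\phi)\geq\sum_{i\geq1}\int(\phi_{i,t}-\phi_i)\,d\big(\sm_{\cB,w}-\MA_i(\phi_i)\big)-C't^2=-C't^2.$$
Convexity gives $\cF_{\cB}(\phi')\geq\cF_{\cB}(\phi)$. A general $\phi'$ is a decreasing limit of bounded ones.
\end{proof}

\subsection{Uniqueness of minimisers}

\begin{proposition}\label{unique}
Let $r=1$ and $N=0$. Suppose $\cF$ has a minimiser but is not coercive. Then $(X,\Delta)$ has a nontrivial real one-parameter group of automorphisms, which lifts to a multiple of $L_1$ and preserves a bounded metric on it.
\end{proposition}

\begin{proof}
\emph{Step 1: a geodesic of minimisers.} Normalise potentials by $E_1=0$, and let $\phi^*$ be a minimiser. We use the metric $d_1$ on $\cE_1^1$ \cite{DDL}. Geodesics have constant $d_1$-speed, and $d_1$-convergence means convergence in $L^1$ and in energy. Also $J\leq Cd_1(\phi^*,\cdot)+C$ on normalised potentials.

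By convexity and the failure of coercivity, there are normalised $\phi^j$ with $d_1(\phi^*,\phi^j)=1$ and $\cF(\phi^j)\to\cF(\phi^*)$. A subsequential $L^1$ limit $\phi$ has $E_1(\phi)\geq0$ and $\cF(\phi)=\cF(\phi^*)-E_1(\phi)$. Thus $E_1(\phi)=0$, the convergence is in $d_1$, and $\phi\neq\phi^*$ is a second normalised minimiser.

Both minimisers are bounded, and the geodesic $(\phi_t)$ joining them consists of minimisers. With $u_t=u_{\phi_t}$, Lemma \ref{EL} gives
\begin{equation}\label{coupled}
\MA_0(u_t)=\MA_1(\phi_t)=e^{u_t-\phi_t}\nu.
\end{equation}
The path $(u_t)$ is psh and $E_0(u_t)=\cF(\phi_t)$ is constant, so $(u_t)$ is also a geodesic. Both paths are uniformly Lipschitz in $t$.

\emph{Step 2: regularity.} Let $\Omega\subset Z$ be a dense Zariski open set, disjoint from $D$ and contained in the ample loci of $L_0$ and $L_1$, on which $\rho$ is an isomorphism. The density in \eqref{coupled} has the form $e^{\psi^+-\psi^-}$, where $\psi^\pm$ are uniformly quasi-psh, $\psi^+$ is uniformly bounded above and $e^{-\psi^-}$ is bounded in $L^p$ for some $p>1$. In this situation \cite[Theorem B.1]{BBEGZ} bounds the Laplacian of a bounded solution by $Ce^{-\psi^-}$ on compact subsets of the ample locus.

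So $u_t$ and $\phi_t$ have locally bounded Laplacians on $\Omega$, uniformly in $t$. The Evans--Krylov estimate \cite{Wan} and Schauder theory give uniform bounds in every $C^k_{\mathrm{loc}}(\Omega)$. The difference quotients in $t$ are bounded, and by \eqref{coupled} solve a linear elliptic system with locally uniformly smooth coefficients. Hence $t\mapsto(u_t,\phi_t)$ is Lipschitz into every $C^k_{\mathrm{loc}}(\Omega)$.

Let $\psi_0,\psi_1$ be the local weights of the metrics on $L_0,L_1$ defined by $u_t,\phi_t$. Mollify $\psi_0$ in $t$ only, and use continuity of the Monge--Amp\`ere operator under uniform convergence. The geodesic equation then gives, as distributions,
$$\ddot\psi_0=|\bar\partial\dot\psi_0|^2,$$
with the norm taken in the K\"ahler metric $\partial\bar\partial\psi_0$. By bootstrapping, $\psi_0$ is smooth in $(x,t)$ on $\Omega$. By \eqref{coupled},
\begin{equation}\label{logdet}
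\log\det(\psi_{0,j\bar k})=\psi_0-\psi_1+h
\end{equation}
with $h$ pluriharmonic and independent of $t$. So $\psi_1$ is smooth too.

\emph{Step 3: a vector field on $\Omega$.} Write $t=\zeta+\bar\zeta$. Define $V=V_t$ by $V^j\psi_{0,j\bar k}=\dot\psi_{0,\bar k}$. Then $\chi=\partial_\zeta-V$ spans the kernel of the Hessian $\partial\bar\partial\psi_0$ in the variables $(x,\zeta)$. The geodesic equation and Bochner's formula give the standard identity (see \cite{Sch})
$$\partial\bar\partial\log\det(\psi_{0,j\bar k})(\chi,\bar\chi)=|\bar\partial V|^2.$$
By \eqref{logdet}, the left side equals $-\partial\bar\partial\psi_1(\chi,\bar\chi)\leq0$. Hence $V_t$ is holomorphic on $\Omega$, and $\chi$ also lies in the kernel of $\partial\bar\partial\psi_1$. In particular, the local functions
$$g_i=\dot\psi_i-V\psi_i\qquad(i=0,1)$$
are holomorphic in $x$. If $V_t$ vanished for all $t$, then $\dot\phi_t$ would be constant in $x$, contradicting $\phi\neq\phi^*$.

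\emph{Step 4: extension.} Let $\omega_Z$ be a K\"ahler form on $Z$, and let $U$ be the function of $(x,\zeta)$ defined by $(u_t)$. The measure $\omega_Z\wedge(\omega_0+dd^cU)^n$ has locally finite mass by the Chern--Levine--Nirenberg inequality. Over $\Omega$ it is a constant multiple of $|V|^2_{\omega_Z}\MA_0(u_t)\wedge i\,d\zeta\wedge d\bar\zeta$. By \eqref{coupled}, we may therefore fix $t$ with $V_t\neq0$ and $\int_\Omega|V_t|^2_{\omega_Z}d\nu<\infty$.

Since $\Delta$ is effective, $\nu$ dominates a volume form near the general point of each prime divisor of $X$. So $V$ extends holomorphically across these points, and by normality defines a vector field on $X$. Bounded psh functions have locally square-integrable gradients on $X_{\mathrm{reg}}$, so the $g_i$ extend in the same way.

In local trivialisations, the operators $s\mapsto Vs+mg_is$ glue to a lift of $V$ to $mL_i$. As $\dot\psi_i$ is real, $\operatorname{Im}(V\psi_i+g_i)=0$. This says that the lifted flow of $\operatorname{Im}V$ preserves the bounded metric $\psi_i$. The flow therefore preserves $\MA_0(u_t)$, which is comparable to $\nu$. The orders of the poles of $\nu$ along the divisors of $X$ are the coefficients of $\Delta$, so the flow preserves $\Delta$.
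\end{proof}

\section{Divisorial stability under finite covers}

Until Section \ref{sec:proof}, $\pi:(Y,\Delta_Y)\to(X,\Delta_X)$ is a finite cover of log canonical pairs over $\C$, and $\bL$ is a coupled datum on $X$ with $L_1,\dots,L_r$ ample. We pull $\bL$ back to $Y$.

\subsection{Perturbation to klt pairs}

Take a $\Q$-factorial dlt modification $(X^{\mathrm d},\Delta^{\mathrm d})$ of $(X,\Delta_X)$ \cite[Theorem 1.34]{Kol}. Let $X'\to X$ be the relative log canonical model of the klt pair $(X^{\mathrm d},\Delta^{\mathrm d}-\frac12\lfloor\Delta^{\mathrm d}\rfloor)$, which exists by \cite[Theorem 1.2]{BCHM}. Let $\Delta'$ be the pushforward of $\Delta^{\mathrm d}$, and set $\Gamma=\lfloor\Delta'\rfloor$.

Then $K_{X'}+\Delta'$ is the pullback of $K_X+\Delta_X$, and $\Gamma$ contains every exceptional divisor. Moreover $-\Gamma$ is $\Q$-Cartier and ample over $X$, and $(X',\Delta'-\delta\Gamma)$ is klt for $0<\delta\leq\frac12$. If $(X,\Delta_X)$ is klt, then $X'=X$ and $\Gamma=0$.

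Fix a rational $0<\delta_0<1/(2\deg\pi)$ such that $L_0-\delta\Gamma$ is ample for $0<\delta\leq\delta_0$. From now on, $\delta$ is rational and lies in $(0,\delta_0)$.

Let $Y'$ be the normalisation of $X'$ in the function field of $Y$, and give it the crepant pullback $\Delta_{Y',\delta}$ of $\Delta'-\delta\Gamma$. A prime divisor lying over $\Gamma$ with ramification index $e$ has coefficient $1-e\delta>0$. Any other prime divisor of $Y'$ is a divisor of $Y$, and has the same coefficient as in $\Delta_Y$. So $(Y',\Delta_{Y',\delta})\to(X',\Delta'-\delta\Gamma)$ is a finite cover of klt pairs.

For these pairs $\bL$ is a coupled datum, with $L_0$ replaced by $L_0-\delta\Gamma$. Its invariant is
$$\beta^\delta_{\bL}(\mu)=\Ent(\mu)+\delta\int v(\Gamma)\,d\mu+\|\mu\|_{L_0-\delta\Gamma}-\|\mu\|_{\bL}.$$
On both $X$ and $Y$, for fixed $\mu$, this converges to $\beta_{\bL}(\mu)$ as $\delta\to0$. On $X$ we need a uniform bound. Set $V_\delta=(L_0-\delta\Gamma)^n$ and $V_0=L_0^n$, so that $V_\delta\leq V_0$.

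\begin{lemma}\label{perturb}
On $X$ we have $\beta^\delta_{\bL}\geq\beta_{\bL}-n(V_0/V_\delta-1)\|\cdot\|_{L_0}$.
\end{lemma}

\begin{proof}
Write $\mu=\sum a_j\delta_{v_j}$, including the trivial valuation among the $v_j$, with mass zero if necessary. Take $\varphi\in\cH(L_0)$ with $\sup\varphi=0$, and set $\xi_j=\varphi(v_j)$.

The filtration of $H^0(X,mL_0)$ defined by $\xi$ has nonpositive jumping values. On the subspace $H^0(X',m(L_0-\delta\Gamma))$ it induces the filtration defined by $\xi'_j=\xi_j+\delta v_j(\Gamma)$. The jumping values of the subspace form a subcollection of those of the whole space, so
$$V_\delta S_{L_0-\delta\Gamma}(\xi')\geq V_0S_{L_0}(\xi)\geq V_0E^{\NA}(\varphi).$$
By \eqref{legendre},
$$\|\mu\|_{L_0-\delta\Gamma}+\delta\int v(\Gamma)\,d\mu\geq E^{\NA}(\varphi)-\int\varphi\,d\mu-(V_0/V_\delta-1)J^{\NA}(\varphi).$$
Take a maximising sequence and apply (N1).
\end{proof}

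Choose smooth semipositive metrics on $L_0$ and $L_0-\delta_0\Gamma$, and interpolate linearly to obtain metrics on $L_0-\delta\Gamma$. On $Y'$ we use the pulled back metrics, and divide the adapted measure by $\deg\pi$. We write $\cA_\delta$ and $\cF_\delta$ for the resulting functionals on $X'$ and $Y'$.

\begin{lemma}\label{slice}
For $\delta<\delta_1<\delta_0$, the functional $V_\delta\cA_\delta-V_{\delta_1}\cA_{\delta_1}$ is increasing on bounded functions, and convex along the paths of Proposition \ref{variation}, on both $X'$ and $Y'$.
\end{lemma}

\begin{proof}
We argue on a log resolution of $(X',\Delta')$; the case of $Y'$ is the same. Let $\alpha_s$ be the curvature form of $L_0-s\Gamma$, and put $\theta=\partial_s\alpha_s$. Let $\ell=\log|s_\Gamma|^2$, so that $dd^c\ell=[\Gamma]+\theta$. The adapted measure of $\Delta'-s\Gamma$ is $e^{s\ell}\nu$, where $\nu$ is the (possibly infinite) adapted measure of $\Delta'$. For bounded $w$, set
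$$\cG(s,u)=\frac1{n+1}\sum_{j=0}^n\int u\,(\alpha_s+dd^cu)^j\wedge\alpha_s^{n-j}-\int e^{u-w+s\ell}d\nu.$$
The maximum over bounded $\alpha_s$-psh $u$ is
$$g(s)=V_s\cA_s(w)+V_s\log V_s-V_s.$$
It is attained at $u_s$, the solution of \eqref{AY} plus $\log V_s$, which satisfies $(\alpha_s+dd^cu_s)^n=e^{u_s-w+s\ell}\nu$. For $s\in[\delta,\delta_1]$ the forms $\alpha_s$ are uniformly comparable, and the $u_s$ are uniformly bounded \cite{EGZ}.

Consider $(s',a)\mapsto\cG(s',au_s)$ near $(s,1)$. Its second derivatives are uniformly bounded, and its $a$-derivative vanishes at $(s,1)$. Its $s'$-derivative there is
\begin{align*}
D_s&=\sum_{j=0}^{n-1}\int u_s\,\theta\wedge(\alpha_s+dd^cu_s)^j\wedge\alpha_s^{n-1-j}-\int\ell\,(\alpha_s+dd^cu_s)^n\\
&=-\sum_{j=0}^{n-1}\int_\Gamma u_s\,(\alpha_s+dd^cu_s)^j\wedge\alpha_s^{n-1-j}-\int\ell\,\alpha_s^n,
\end{align*}
where we have integrated by parts. For $a=1-C|s'-s|$ with $C$ large, the function $au_s$ is $\alpha_{s'}$-psh. Hence, for nearby $s,s'\in[\delta,\delta_1]$,
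$$g(s')\geq g(s)+(s'-s)D_s-C'(s'-s)^2.$$
Apply this in both directions along a uniform partition $(s_j)$ of $[\delta,\delta_1]$, with mesh $h$. We find
$$g(\delta)-g(\delta_1)=\lim_{h\to0}\sum_jh\,(-D_{s_j}).$$

Up to a term independent of $w$, $-D_s$ is a nonnegative combination of the unnormalised Monge--Amp\`ere energies of $u_s$ on the components of $\Gamma$. It is therefore increasing in $w$, and by Proposition \ref{variation} it is convex along psh paths. Both properties pass to the limit.
\end{proof}

\subsection{Coupled invariants under finite covers}

\begin{lemma}\label{transfer}
Let $\cB$ be a combination of the $\cA_\delta$ which is admissible on both $X'$ and $Y'$. If $\cF_{\cB}$ is coercive on $X'$, then it has a minimiser on $Y'$.
\end{lemma}

\begin{proof}
By Lemma \ref{EL}, there is a bounded solution of \eqref{system} on $X'$. On the \'etale locus of the cover, the adapted measures and the normalised Monge--Amp\`ere measures of pulled back functions are the pullbacks of those on $X'$, divided by $\deg\pi$. None of these measures charges the complement of that locus. So solutions of \eqref{AY} and \eqref{system} pull back to solutions on $Y'$. By Lemma \ref{EL} again, the pulled back solution is a minimiser.
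\end{proof}

\begin{theorem}\label{coupledthm}
Suppose $\beta_{\bL}\geq\gamma\|\cdot\|_{\bL}$ on $X$, for some $\gamma>0$.
\begin{enumerate}[(i)]
\item On $Y$ we have $\beta_{\bL}\geq0$.
\item If $r=1$, $N=0$ and $(Y,\Delta_Y)$ has no nontrivial $\Gm$-action, then $\beta_{\bL}\geq\gamma'\|\cdot\|_{\bL}$ on $Y$, for some $\gamma'>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{perturb} and (N1), there is a $\delta_1<\delta_0$ such that $\beta^\delta_{\bL}\geq\frac\gamma2\|\cdot\|_{\bL}$ on $X$ for all $\delta\leq\delta_1$. By Proposition \ref{YTD}(ii), these $\cF_\delta$ are coercive on $X'$, with a slope $\kappa\in(0,1)$ \emph{independent of $\delta$}. By Lemma \ref{transfer}, they have minimisers on $Y'$.

(i) Proposition \ref{YTD}(i) gives $\beta^\delta_{\bL}\geq0$ on $Y$. Let $\delta\to0$.

(ii) We first show that $\cF_{\delta_1}$ is coercive on $Y'$. If it is not, Proposition \ref{unique} gives a nontrivial one-parameter group of automorphisms of $(Y',\Delta_{Y',\delta_1})$. It acts on $H^0(Y',mL_1)=H^0(Y,mL_1)$ preserving a sup norm, so it acts on $Y$ through a relatively compact group of projective transformations. Being connected, it preserves each component of $\Delta_{Y',\delta_1}$, and hence each component of $\Delta_Y$. Its Zariski closure is then a nontrivial torus acting on $(Y,\Delta_Y)$, a contradiction. So $\cF_{\delta_1}\geq\kappa'J-C$ on $Y'$, for some $\kappa'>0$.

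Fix $0<\lambda<\min(\kappa,V_{\delta_1}/V_0)$. For $\delta<\delta_1$, define $\cB$ by
$$(1-\lambda)\cB=\cA_\delta-\lambda\cA_{\delta_1}=\Big(1-\lambda\frac{V_\delta}{V_{\delta_1}}\Big)\cA_\delta+\frac\lambda{V_{\delta_1}}\big(V_\delta\cA_\delta-V_{\delta_1}\cA_{\delta_1}\big).$$
By Lemma \ref{slice}, $\cB$ is admissible on $X'$ and $Y'$. Monotonicity of $\cA_{\delta_1}$ gives $\cF_{\delta_1}\leq J+C$. Hence $(1-\lambda)\cF_{\cB}=\cF_\delta-\lambda\cF_{\delta_1}$ is coercive on $X'$. By Lemma \ref{transfer}, it is bounded below on $Y'$. Thus on $Y'$,
$$\cF_\delta\geq\lambda\cF_{\delta_1}-C_\delta\geq\lambda\kappa'J-C'_\delta.$$
Proposition \ref{YTD}(i) gives $\beta^\delta_{\bL}\geq\frac{\lambda\kappa'}n\|\cdot\|_{\bL}$ on $Y$. The constant does not depend on $\delta$, so we may let $\delta\to0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
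The cover is defined over a countable algebraically closed field, which embeds in $\C$. Extending algebraically closed fields affects neither the thresholds, by Lemma \ref{field}, nor the existence of a $\Gm$-action. So we may work over $\C$.

One pair is log canonical if and only if the other is \cite[Proposition 5.20]{KM}. If neither is, both thresholds are $-\infty$ \cite[Theorem B]{BJII}, and there is nothing to prove. So we assume both are log canonical. Write $L=L_X$ and $K=K_X+\Delta_X$.

(i) Let $\eta>0$ be rational with $\sigma_X>-\eta$. By Lemma \ref{approx}(i), the datum $(\eta L;bL)$ satisfies the hypothesis of Theorem \ref{coupledthm} for all large $b$. Hence $\beta_{(\eta L;bL)}\geq0$ on $Y$. Letting $b\to\infty$ gives $\sigma_Y\geq-\eta$. Thus $\sigma_Y\geq\min(\sigma_X,0)$, and Lemma \ref{easy} completes the proof.

(ii) Suppose $\sigma_Y>0$. Then $\sigma_X>0$ by Lemma \ref{easy}. A nontrivial $\Gm$-action and its inverse would give two product test configurations with positive norms and opposite Donaldson--Futaki invariants. This is impossible, as divisorial stability implies uniform K-stability \cite{BJII}.

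Conversely, suppose $\sigma_X>0$ and $(Y,\Delta_Y)$ has no nontrivial $\Gm$-action. By Lemma \ref{approx}(i), we may fix $a$ such that $L'=K+aL$ is ample and
$$|\beta_{(0;aL)}-\beta|\leq\tfrac12\sigma_X\|\cdot\|_L\quad\text{on }X.$$
Then on $X$ both $\beta_{(0;aL)}$ and $2\beta-\beta_{(0;aL)}$ are at least $\frac12\sigma_X\|\cdot\|_L$.

The first bound and Theorem \ref{coupledthm}(ii) give $\varepsilon>0$ with
$$\beta_{(0;aL)}\geq\varepsilon\|\cdot\|_L\quad\text{on }Y.$$
By the second bound, Lemma \ref{approx}(ii) and (N1), the datum $(0;bL,L')$ satisfies the hypothesis of Theorem \ref{coupledthm} for all large $b$. So $\beta_{(0;bL,L')}\geq0$ on $Y$. Letting $b\to\infty$ gives
$$2\beta\geq\beta_{(0;aL)}\quad\text{on }Y.$$
Therefore $\sigma_Y\geq\varepsilon/2>0$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{equivariant}]
Let $X=Y/G$. A multiple of $L_Y$ descends to $X$, and Riemann--Hurwitz gives an effective $\Delta_X$ making $Y\to X$ a finite cover. By \cite[Theorem 1.1]{DP} and its semistable version, $G$-equivariant divisorial (semi)stability of $Y$ is equivalent to divisorial (semi)stability of $X$. Now apply Theorem \ref{main}.
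\end{proof}

Over $\C$, a divisorially stable polarised manifold has a constant scalar curvature K\"ahler metric \cite{Li,BJII}. So we obtain such metrics on covers with no symmetry at all.

\begin{corollary}
Let $(Y,L_Y)$ be a complex polarised manifold with no nontrivial $\Gm$-action. If $((Y,0);L_Y)$ is a finite cover of a divisorially stable pair, then $c_1(L_Y)$ contains a constant scalar curvature K\"ahler metric.
\end{corollary}

We finish with three examples on curves. When $L=-(K_X+\Delta)$ on $X=\pr^1$, we have $\beta(\delta_{\ord_p})=A(p)-\frac12\deg L$, and these numbers decide divisorial (semi)stability \cite{BJII}.

\begin{example}
The quotient of $\pr^1$ by the Klein four-group is $(\pr^1,\frac12(p_1+p_2+p_3))$. There $A(p)\geq\frac12$ and $\frac12\deg L=\frac14$, so the quotient is divisorially stable. The cover $\pr^1$ is not. So the condition on $\Gm$-actions is needed in both Theorem \ref{main} and Corollary \ref{equivariant}.
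\end{example}

\begin{example}
Under $z\mapsto z^2$, the semistable variety $(\pr^1,-K_{\pr^1})$ pulls back to $\pr^1$ with boundary $-[0]-[\infty]$ and a polarisation of degree four. A general point has $\beta=-1$. So Theorem \ref{main} fails if $\Delta_Y$ is not effective.
\end{example}

\begin{example}
Suppose a cover of curves has ramification indices $2$ and $3$ over a point which has coefficient $\frac23$ in $\Delta_X$. The corresponding coefficients of $\Delta_Y$ are $\frac13$ and $0$. In the Galois closure the ramification index is at least $6$, so the coefficient is at most $-1$. The Galois closure is thus not a pair, although Theorem \ref{main} applies to the original cover.
\end{example}

\end{document}
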